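\documentclass[10pt,reqno,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Hardy's uncertainty principle for stochastic heat equations]
{A short proof of Hardy's uncertainty principle for stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy uncertainty principle, unique continuation, stochastic heat equation, frequency function}
\subjclass[2020]{35B05, 35B60, 60H15}

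\begin{abstract}
We give a short, self-contained proof of the theorem of Fern\'andez-Bertolin and Zhong that a solution of a stochastic heat equation with sufficiently fast Gaussian decay at one time must vanish. The proof combines averaging with a Galilean transformation. It allows slower decay than the original theorem, and it needs only that the potential and the noise be bounded.
\end{abstract}

\maketitle

\section{Introduction}

Unique continuation for stochastic parabolic equations has mostly been studied for solutions that vanish on an open set, with a view to observability and control; see \cite{Zhang,LY}. This paper deals with solutions that are instead very small at spatial infinity at a single time. We consider
\begin{equation}\label{eq:main}
\begin{cases}
du=(\Delta u+V(t,x)u)\,dt+G(t,x)u\,dW(t),\quad (t,x)\in(0,1]\times\R^n,\\
u(0)=u_0,
\end{cases}
\end{equation}
and ask which rates of Gaussian decay of $u(1)$ force $u\equiv0$.

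The question goes back to Hardy's theorem \cite{Hardy} that a nonzero function and its Fourier transform cannot both decay faster than suitable Gaussians. For the free heat flow, the $L^2$ form of that theorem gives
\[
f\in L^2(\R^n),\quad e^{|x|^2/\delta^2}e^{\Delta}f\in L^2(\R^n),\quad 0<\delta\le2
\quad\Longrightarrow\quad f=0.
\]
Escauriaza, Kenig, Ponce and Vega extended this implication to heat equations with a bounded potential, first for $\delta<1$ in \cite[Theorem 4]{EKPV08} and then for $\delta\le2$ in \cite{EKPV16}. A survey of such results is given in \cite{FM}.

Fern\'andez-Bertolin and Zhong \cite[Theorem 1.3]{FZ} proved the corresponding statement for \eqref{eq:main}, with $\delta<1$ and with bounded deterministic $V$ and $G$. (We follow the statements and numbering of the arXiv version of \cite{FZ}.) Unless $G$ is independent of $x$, they also require that $G$ be $C^1$, that $V$, $G$ and $\nabla G$ decay at infinity, and that $\|G\|_\infty$ lie below a threshold depending on $\delta$.

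The proofs in \cite{EKPV08,EKPV16,FZ} all use weights that grow like Gaussians. They must therefore first show that the solution has Gaussian decay at intermediate times. This takes an Appell transformation and a delicate regularization of the weight, and it is followed by a Carleman estimate, an iteration or a further convexity argument. The proof below uses only decaying Gaussian weights and needs none of these steps. Our hypothesis on the coefficients is the following.

\begin{assumption}\label{assump}
The potential $V:[0,1]\times\R^n\to\R$ is deterministic, measurable and bounded. The noise coefficient $G$ is a bounded, progressively measurable, real random field on $[0,1]\times\R^n$; in particular, it may be any bounded measurable deterministic function.
\end{assumption}

We work on a filtered probability space $(\Omega,\cF,\{\cF_t\}_{t\ge0},\bP)$ satisfying the usual conditions, and $W$ is a scalar $\{\cF_t\}$-Wiener process. The filtration need not be generated by $W$. All functions are real valued. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^n)$, $\|\cdot\|_\infty$ for the essential supremum over all variables, and $Q=(0,1)\times\R^n$.

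\begin{definition}\label{def:sol}
A solution of \eqref{eq:main} is an adapted process $u$ with continuous paths in $L^2(\R^n)$ such that
\[
\E\sup_{0\le t\le1}\|u(t)\|^2+\E\int_0^1\|\nabla u(t)\|^2\,dt<\infty
\]
and, for each $\varphi\in C_c^\infty(\R^n)$ and $t\in[0,1]$, almost surely
\begin{equation}\label{eq:weak}
(u(t),\varphi)=(u_0,\varphi)-\int_0^t(\nabla u,\nabla\varphi)\,ds+\int_0^t(Vu,\varphi)\,ds+\int_0^t(Gu,\varphi)\,dW(s).
\end{equation}
\end{definition}

This is the class of solutions used in \cite{FZ}, where the sign of the gradient term in \eqref{eq:weak} is misprinted. We prove the following theorem.

\begin{theorem}\label{th:main}
Let Assumption \ref{assump} hold and let $u$ be a solution of \eqref{eq:main}. If
\[
\E\|e^{|x|^2/\delta^2}u(1)\|^2<\infty\quad\text{for some }0<\delta<\sqrt{8/3},
\]
then $u\equiv0$ in $[0,1]\times\R^n$, $\bP$-a.s.
\end{theorem}

Since $\sqrt{8/3}>1$, this contains both cases of \cite[Theorem 1.3]{FZ}.

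The proof rests on two observations. First, it is enough to show that $u_0=0$, and for this purpose the noise can be averaged out. Second, the deterministic equation that remains can be handled by applying one classical inequality, the almost monotonicity of the parabolic frequency, to a Galilean transform of the solution. We prove this inequality in full, and no unique continuation theorem is quoted in the proof.

The separate ingredients are known. It is standard that the mean of a solution of a linear It\^o equation solves the equation without noise. The parabolic frequency is due to Poon \cite{Poon} (see also \cite{EFV}), and the Hilbert space argument behind it is that of Agmon and Nirenberg \cite{AN}. The closest earlier use of it is in \cite[Section 3]{EKPV06}, where the frequency at distant centres yields Gaussian lower bounds with an unspecified constant. Weights with a moving centre or a time-dependent linear term appear in \cite{EKPV08,EKPV16}, and the Galilean transformation plays their role here. What we have not found in the literature is the use of averaging in this problem, and the derivation of an explicit Hardy threshold from Poon's inequality and the Galilean symmetry alone.

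Section 2 records two standard estimates, and Section 3 proves the frequency inequality. Section 4 contains the proof of Theorem \ref{th:main} and a remark on the sharp rate of decay.

\section{Preliminary estimates}

The first lemma shows that a solution with zero initial value vanishes.

\begin{lemma}[Energy estimate]\label{lem:energy}
Every solution of \eqref{eq:main} satisfies
\[
\E\|u(t)\|^2\le e^{2\|V\|_\infty+\|G\|_\infty^2}\,\E\|u_0\|^2,\qquad 0\le t\le1.
\]
\end{lemma}

\begin{proof}
We use It\^o's formula for the squared norm \cite[Theorem 4.2.5]{PR}. Suppose that $du=Y\,dt+Z\,dW$ in $H^{-1}$, where $u$, $Y$, $Z$ are progressively measurable and square integrable on $\Omega\times(0,1)$ with values in $H^1$, $H^{-1}$, $L^2$ respectively, and $\E\|u_0\|^2<\infty$. Then
\[
\E\|u(t)\|^2=\E\|u_0\|^2+\E\int_0^t\big(2\langle Y,u\rangle_{H^{-1},H^1}+\|Z\|^2\big)\,ds.
\]
For $Y=\Delta u+Vu$ and $Z=Gu$, the integrand is at most $(2\|V\|_\infty+\|G\|_\infty^2)\|u\|^2$. Gronwall's inequality finishes the proof.
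\end{proof}

We turn to the deterministic equation
\begin{equation}\label{eq:det}
\partial_tv=\Delta v+Vv\quad\text{in }Q,\qquad V\in L^\infty(Q).
\end{equation}
By a solution we mean a function $v\in C([0,1];L^2(\R^n))\cap L^2(0,1;H^1(\R^n))$ that satisfies \eqref{eq:weak} with $G=0$.

\begin{lemma}[Regularity]\label{lem:reg}
If $v$ solves \eqref{eq:det} and $v(0)\in H^1(\R^n)$, then $\partial_tv$ and $D^2v$ belong to $L^2(Q)$.
\end{lemma}

\begin{proof}
Put $f=Vv\in L^2(Q)$. Taking the Fourier transform in $x$ gives
\[
|\xi|^2\hat v(t,\xi)=|\xi|^2e^{-t|\xi|^2}\hat v(0,\xi)+\int_0^t|\xi|^2e^{-(t-s)|\xi|^2}\hat f(s,\xi)\,ds.
\]
We have $\int_0^1|\xi|^4e^{-2t|\xi|^2}dt\le|\xi|^2$ and $\int_0^1|\xi|^2e^{-t|\xi|^2}dt\le1$. Young's inequality in $t$ and Plancherel's theorem therefore give $\|D^2v\|_{L^2(Q)}\le\|\nabla v(0)\|+\|f\|_{L^2(Q)}$. The claim about $\partial_tv$ follows from the equation.
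\end{proof}

\section{Logarithmic convexity}

Call a function $U\in C([0,1];L^2_{\rm loc}(\R^n))$ \emph{regular} if
\[
e^{-a|x|}\big(|U|+|\partial_tU|+|\nabla U|+|D^2U|\big)\in L^2(Q)\quad\text{for some }a\ge0.
\]
Fix $T>1$ and put $\sigma=\log\frac{T}{T-1}$. For a regular $U$ with $U(0)\ne0$, define
\begin{equation}\label{eq:HN}
H(t)=(T-t)^{-n/2}\int_{\R^n}U(t,x)^2e^{-\frac{|x|^2}{4(T-t)}}\,dx,\qquad
N=T\,\frac{\int_{\R^n}|\nabla U(0,x)|^2e^{-|x|^2/4T}\,dx}{\int_{\R^n}U(0,x)^2e^{-|x|^2/4T}\,dx}.
\end{equation}
If $U$ solves the free heat equation, then $\log H$ is a convex function of $s=\log\frac{T}{T-t}\in[0,\sigma]$, with initial slope $-2N$, and so it lies above its initial tangent. The next lemma, a form of Poon's inequality \cite{Poon}, says that a bounded potential changes this bound only by a constant that does not depend on $U$.

\begin{lemma}\label{lem:convex}
Let $U$ be regular, with $U(0)\ne0$ and $|\partial_tU-\Delta U|\le M|U|$ a.e.\ in $Q$. Then
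\[
H(1)\ge c\,e^{-2\sigma N}H(0),
\]
where $c>0$ depends only on $T$ and $M$.
\end{lemma}

\begin{proof}
We pass to self-similar variables. For $0\le s\le\sigma$, let $\tau=Te^{-s}$ and $w(s,y)=U(T-\tau,\sqrt\tau\,y)$. Put $L=\Delta-\frac12y\cdot\nabla$ and $K=TM$. By the chain rule,
\[
\partial_sw=Lw+F,\qquad\text{where }|F|=\tau|\partial_tU-\Delta U|\le K|w|.
\]
Let $\langle\cdot,\cdot\rangle_\nu$ and $\|\cdot\|_\nu$ be the inner product and norm of $L^2(\nu)$, where $d\nu=e^{-|y|^2/4}dy$. Set $h(s)=\|w(s)\|_\nu^2$ and $D(s)=\|\nabla w(s)\|_\nu^2$. Then $h(s)=H(T-\tau)$ and $D(0)=Nh(0)$. Moreover, $h$ and $D$ are absolutely continuous, and for a.e.\ $s$
\begin{equation}\label{eq:ident}
D=-\langle Lw,w\rangle_\nu,\qquad h'=2\langle w,\partial_sw\rangle_\nu,\qquad D'=-2\langle Lw,\partial_sw\rangle_\nu.
\end{equation}
Indeed, for $w\in C_c^\infty([0,\sigma]\times\R^n)$ these identities follow from $\langle Lf,g\rangle_\nu=-\langle\nabla f,\nabla g\rangle_\nu$. In general, $w$ is regular on $[0,\sigma]\times\R^n$, and the Gaussian absorbs any factor $(1+|y|)e^{a|y|}$. So cutting off and mollifying gives smooth compactly supported $w_k$ for which $w_k$, $\partial_sw_k$, $\nabla w_k$, $Lw_k$ converge in $L^2(ds\,d\nu)$ to the corresponding expressions for $w$. Applying \eqref{eq:ident} to $w_k-w_l$ shows that $w_k$ and $\nabla w_k$ converge in $L^2(\nu)$ uniformly in $s$, and the identities pass to the limit in integrated form.

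Now let
\[
\kappa(s)=N+\tfrac12K^2s,\qquad g=Lw+\kappa w,\qquad \Phi=D-\kappa h=-\langle g,w\rangle_\nu.
\]
Using \eqref{eq:ident} and $\partial_sw=g-\kappa w+F$, we find
\begin{align*}
\Phi'&=-2\langle g,\partial_sw\rangle_\nu-\tfrac12K^2h\\
&=-2\kappa\Phi-2\|g+\tfrac12F\|_\nu^2+\tfrac12\big(\|F\|_\nu^2-K^2h\big)\le-2\kappa\Phi.
\end{align*}
Since $\Phi(0)=0$, it follows that $\Phi\le0$, that is, $D\le\kappa h$. Hence
\[
h'=-2D+2\langle F,w\rangle_\nu\ge-2(\kappa+K)h.
\]
Integrating over $[0,\sigma]$ proves the lemma with $c=\exp(-\frac12K^2\sigma^2-2K\sigma)$.
\end{proof}

\section{Proof of main result}

We shall apply Lemma \ref{lem:convex} to a Galilean transform of a solution $v$ of \eqref{eq:det}. In terms of $v$, the effect is to move the centre of the Gaussian from the origin at time $0$ to a distant point at time $1$. Let $e_1=(1,0,\dots,0)$.

\begin{lemma}[Galilean transformation]\label{lem:galilei}
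Let $v$ solve \eqref{eq:det} with $0\ne v(0)\in H^1(\R^n)$. For $\lambda>0$, set
\[
U(t,x)=e^{\lambda^2t-\lambda x_1}\,v(t,z),\qquad z=x+(4T-2t)\lambda e_1.
\]
Then $U$ is regular, $|\partial_tU-\Delta U|\le\|V\|_\infty|U|$, and the quantities \eqref{eq:HN} are given by
\begin{align}
H(t)&=(T-t)^{-n/2}\,e^{(4T-2t)\lambda^2}\int_{\R^n}v(t,z)^2\,e^{-\frac{|z-2t\lambda e_1|^2}{4(T-t)}}\,dz,\label{eq:H}\\
N&=T\,\frac{\int_{\R^n}|\nabla v(0,z)-\lambda v(0,z)e_1|^2e^{-|z|^2/4T}\,dz}{\int_{\R^n}v(0,z)^2e^{-|z|^2/4T}\,dz}.\label{eq:N}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reg}, $U$ is regular with $a=\lambda$. Differentiating, we get
\[
\partial_tU=e^{\lambda^2t-\lambda x_1}(\lambda^2v-2\lambda\partial_1v+\partial_tv),\qquad
\Delta U=e^{\lambda^2t-\lambda x_1}(\lambda^2v-2\lambda\partial_1v+\Delta v),
\]
so $\partial_tU-\Delta U=V(t,z)U$. Since $x+4(T-t)\lambda e_1=z-2t\lambda e_1$, completing the square gives
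\[
2\lambda^2t-2\lambda x_1-\frac{|x|^2}{4(T-t)}=(4T-2t)\lambda^2-\frac{|z-2t\lambda e_1|^2}{4(T-t)}.
\]
This yields \eqref{eq:H}. Together with $\nabla U=e^{\lambda^2t-\lambda x_1}(\nabla v-\lambda ve_1)$, the same identity at $t=0$ yields \eqref{eq:N}.
\end{proof}

The deterministic case of the theorem now follows by comparing two bounds for $H(1)$.

\begin{lemma}\label{lem:det}
If $v$ solves \eqref{eq:det} and $\|e^{|x|^2/\delta^2}v(1)\|<\infty$ for some $0<\delta<\sqrt{8/3}$, then $v(0)=0$.
\end{lemma}

\begin{proof}
Suppose that $v(0)\ne0$. We may assume that $v(0)\in H^1(\R^n)$. Indeed, there are arbitrarily small $t_0>0$ with $0\ne v(t_0)\in H^1(\R^n)$. With $\ell=1-t_0$, the function $v(t_0+\ell t,\sqrt\ell\,x)$ solves \eqref{eq:det} with another bounded potential, and it satisfies the decay hypothesis with $\delta/\sqrt\ell$ in place of $\delta$. For small $t_0$ this number is still less than $\sqrt{8/3}$.

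Fix $T>1$, take $U$ from Lemma \ref{lem:galilei}, and let $\lambda\to\infty$. The implied constants below do not depend on $\lambda$. By \eqref{eq:H} and \eqref{eq:N},
\[
\log H(0)=4T\lambda^2+O(1),\qquad N=T\lambda^2+O(\lambda).
\]
The constant $c$ in Lemma \ref{lem:convex} is independent of $\lambda$, so that lemma gives
\begin{equation}\label{eq:lower}
\log H(1)\ge(4T-2\sigma T)\lambda^2-O(\lambda).
\end{equation}
On the other hand, the inequality $|\xi|^2/p+|\eta|^2/q\ge|\xi+\eta|^2/(p+q)$, valid for $p,q>0$, shows that
\[
\frac{2|z|^2}{\delta^2}+\frac{|2\lambda e_1-z|^2}{4(T-1)}\ge\frac{8\lambda^2}{\delta^2+8(T-1)}\qquad\text{for all }z\in\R^n.
\]
Inserting this in \eqref{eq:H} at $t=1$ and using the decay of $v(1)$, we obtain
\begin{equation}\label{eq:upper}
\log H(1)\le\Big(4T-2-\frac{8}{\delta^2+8(T-1)}\Big)\lambda^2+O(1).
\end{equation}
Comparing the coefficients of $\lambda^2$ in \eqref{eq:lower} and \eqref{eq:upper} gives
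\begin{equation}\label{eq:key}
T\log\frac{T}{T-1}-1\ge\frac{4}{\delta^2+8(T-1)}\qquad\text{for every }T>1.
\end{equation}
If $\delta\le1$, this is already false for $T=2$, because $2\log2-1<0.39<4/9$. In general, as $T\to\infty$ the left and right sides of \eqref{eq:key} equal
\[
\frac1{2T}+\frac1{3T^2}+O(T^{-3})\qquad\text{and}\qquad\frac1{2T}+\frac{8-\delta^2}{16T^2}+O(T^{-3}),
\]
respectively. Thus $(8-\delta^2)/16\le1/3$, that is, $\delta^2\ge8/3$, a contradiction.
\end{proof}

It remains to remove the noise.

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $A\in\cF_0$ and put $v(t)=\E[\one_Au(t)]$. Then $v\in C([0,1];L^2(\R^n))$ by dominated convergence. By the Cauchy--Schwarz inequality,
\[
\int_0^1\|\nabla v(t)\|^2\,dt\le\E\int_0^1\|\nabla u(t)\|^2\,dt<\infty,\qquad
\|e^{|x|^2/\delta^2}v(1)\|^2\le\E\|e^{|x|^2/\delta^2}u(1)\|^2<\infty.
\]
Multiply \eqref{eq:weak} by $\one_A$ and take expectations. Since $G$ is bounded, the stochastic integral is a square integrable martingale starting from $0$, so it contributes nothing. Since $V$ is deterministic, $\E[\one_AVu]=Vv$. Hence $v$ solves \eqref{eq:det}, and Lemma \ref{lem:det} gives $\E[\one_Au_0]=0$.

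This holds for every $A\in\cF_0$, and $u_0$ is $\cF_0$-measurable. So each coefficient of $u_0$ in an orthonormal basis of $L^2(\R^n)$ vanishes almost surely, and $u_0=0$ almost surely. By Lemma \ref{lem:energy}, $u(t)=0$ almost surely for each $t$. The paths are continuous, so almost surely $u(t)=0$ for all $t\in[0,1]$.
\end{proof}

\begin{remark}
The number $\sqrt{8/3}$ is not optimal, but the averaging step also identifies the sharp rate, a question left open in \cite{FZ}, if one is willing to quote a deeper result. By \cite[Theorem 1]{EKPV16}, a solution of \eqref{eq:det} with $\|e^{|x|^2/4}v(1)\|<\infty$ vanishes identically. Using this in place of Lemma \ref{lem:det} extends Theorem \ref{th:main} to all $\delta\le2$. In the other direction, let $V$ and $G$ be bounded and deterministic, and let $0\ne u_0\in C_c^\infty(\R^n)$. The weighted energy estimate \cite[Lemma 2.1]{FZ} gives $\E\|e^{\gamma|x|^2/(1+4\gamma)}u(1)\|^2<\infty$ for every $\gamma>0$, so the conclusion fails for every $\delta>2$. The threshold is therefore $\delta=2$, whatever the size of the noise. Neither quoted result is used in the proof of Theorem \ref{th:main}.
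\end{remark}

\end{document}
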